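\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ok}{{\overline k}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\gal}{\mathrm{gal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
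\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LAlb}{LAlb}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The integral derived Deligne conjecture]{A short proof of the integral derived Deligne conjecture on 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{1-motives, Voevodsky motives, Hodge theory.}
\subjclass[2020]{Primary 14F42; Secondary 14C22, 14C30.}

\begin{abstract}
We give a short proof of Vologodsky's theorem that the integral motivic Albanese functor commutes with the enriched Hodge realization. The argument does not require computing the Hodge realization of the Voevodsky motive of a 1-motive, and it produces the Albanese functor over any perfect field without inverting the characteristic.
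\end{abstract}

\maketitle

\section{Introduction}

\subsection{Integral weight filtrations.}\label{i.hodge}
Fix a subring $A\subset\bQ$; all categories below are $A$-linear. Let $DM^{\eff}(k)$ be the category of effective Voevodsky motives over a perfect field $k$ with coefficients in $A$, let $DM^{\eff}_{\gm}(k)$ be its subcategory of geometric motives, and let $MHS$ be the abelian category of polarizable mixed $A$-Hodge structures. Our starting point is the Hodge realization (\cite{vol}, \S 2)
$$R: DM^{\eff}_{\gm}(\bC)\to D^b(MHS).$$

In \cite{v} Vologodsky refined $R$ so as to record weights integrally. An {\it effective enriched Hodge structure} is an object $H\in MHS$ with $F^1=0$, together with a finite filtration $W$ by $A$-submodules which induces the weight filtration of $H\otimes\bQ$, such that $W_0H=H$ and $\Gr_0^WH$ is torsion free. These objects and the filtered morphisms between them form a category $\cE$, called $MHS^{A,\mathrm{en}}_{\eff}$ in \cite{v}. A complex $H'\to H\to H''$ in $\cE$ is declared to be short exact when each of its graded pieces is {\it split} short exact. The refinement is a functor
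$$\hat R: DM^{\eff}_{\gm}(\bC)\to D^b(\cE),$$
whose construction we recall in Proposition \ref{lift}.

\subsection{Two Albanese functors.}\label{i.alb}
Let $MHS_1\subset MHS$ consist of the torsion free objects of type $\{(0,0),(0,-1),(-1,0),(-1,-1)\}$. Giving each of them the filtration induced from $H\otimes\bQ$ makes $MHS_1$ a full subcategory of $\cE$. It is closed under extensions, and so it is an exact category. The functor $D^b(MHS_1)\to D^b(\cE)$ has a left adjoint $\overline{\LAlb}$ (Proposition \ref{halb}).

On the geometric side, let $\cM_1(k)$ be the category of Deligne 1-motives over $k$ with the groups of morphisms tensored by $A$. Its short exact sequences are the complexes $M'\to M\to M''$ whose weight graded pieces are split short exact over $\ok$. Deligne's realization is an equivalence of exact categories $\T:\cM_1(\bC)\to MHS_1$ (\cite{d}, \S 10.1.3). The category $DM^{\eff}_{\gal}(k)$ of {\it Galois motives} is the quotient of $DM^{\eff}(k)$ by the motives which vanish over $\ok$. Viewing a 1-motive as a complex of sheaves gives a functor
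$$\iota: D^b(\cM_1(k))\to DM^{\eff}_{\gal}(k),$$
and $\iota$ has a left adjoint $\LAlb$ defined on geometric motives (Theorem \ref{exist}).

The main result of \cite{v}, which is Theorem \ref{main} below, says that for every subfield $k\subset\bC$ the diagram
\begin{equation}\label{square}
\xymatrix{
DM^{\eff}_{\gm}(k)\ar[r]^-{\LAlb}\ar[d]_{\hat R} & D^b(\cM_1(k))\ar[d]^{\T}\\
D^b(\cE)\ar[r]^-{\overline{\LAlb}} & D^b(MHS_1)
}
\end{equation}
commutes at the level of DG quasi-functors. Here the vertical arrows include the base change to $\bC$. This is an integral and derived form of a conjecture of Deligne (\cite{d}, \S 10.4.1). Up to isogeny the conjecture was settled in \cite{brs} and \cite{r2}; other approaches with rational coefficients are in \cite{bk}, \cite{vol} and \cite{ab2}.

\subsection{The proof.}\label{i.proof}
The only earlier proof of (\ref{square}) known to us is that of \cite{v}. It has two substantial inputs. The first is the isomorphism $R\circ\iota\simeq\T$. This is the main theorem of \cite{vol}, where it is obtained from the embedding of 1-motives into \'etale motives, the Eilenberg--MacLane cube construction, and a uniqueness theorem for derived DG functors. The second is the computation, by Galois cohomology, of the $\Ext$ groups of 1-motives and of Galois motives; from it $\LAlb$ of a smooth projective variety is assembled one weight at a time. We use neither.

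To construct $\LAlb$ we choose other generators, namely open varieties whose geometric N\'eron--Severi group is zero. Their derived Albanese is just their Albanese scheme. By Grothendieck's criterion for universal $\delta$-functors (\cite{g}, \S 2.2), checking this only requires killing cohomology classes by monomorphisms of 1-motives, so no $\Ext$ group of 1-motives has to be computed. The same criterion gives Galois descent and the existence of $\overline{\LAlb}$. The choice of generators is borrowed from Ayoub and Barbieri-Viale (\cite{ab1}, \S 2.4), who used it to derive the Albanese functor on sheaves. It also removes the assumption in (\cite{v}, Th.~1) that the characteristic of $k$ be zero or invertible in $A$.

For the comparison we never apply $R$ to $\iota(M)$. All that is needed is a morphism from $\iota(M)$ to the complex which computes absolute Hodge cohomology with coefficients in $\T M$. For a lattice or a semi-abelian variety this morphism is the inclusion of the lowest cohomology presheaf, and the general case follows by taking a cone. The underlying Lemma \ref{lowest} extends the formula $H^1_{\cH}(X,\bZ(1))=\cO(X)^*$ of \cite{bei}. It rests on the classical description of points of a Jacobian by extensions of Hodge structures (\cite{d}, \S 10; \cite{c}).

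Two short formal steps are taken over from \cite{v}: the definition of $\hat R$ by truncation, which goes back to Bondarko's weight structures \cite{bon}, and the truncation of bimodules in \S\ref{s.main}. The statements of \S\ref{s.hodge} also come from \cite{v}. All of these are proved here, and no result of that paper is assumed.

\section{Homological preliminaries.}

\subsection{DG categories.}\label{s.dg}
Every triangulated category below carries its standard DG structure (\cite{dri}, \cite{bv}) and is denoted by the same symbol as the latter. We write $\RHom$ for complexes of morphisms. A functor between DG categories means a DG quasi-functor, and $\cT(\cC,\cD)$ is the category of these. We use the following standard facts (\cite{dri}, \cite{t}), in which $\cD$ is pretriangulated and idempotent complete.
\begin{enumerate}[(i)]
\item Functors $F:\cC\to\cD$ are equivalent, via $F\mapsto\RHom(F-,-)$, to DG bimodules $L$ such that each $L(V,-)$ is quasi-isomorphic to a representable module.
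\item If $\cP$ generates $\cC$ as a thick subcategory, then $\cT(\cC,\cD)\to\cT(\cP,\cD)$ is an equivalence. The same holds for the derived categories of DG modules.
\item For an exact category $\cB$ the restriction $\cT(D^b(\cB),\cD)\to\cT(\cB,\cD)$ is fully faithful. If $\cB$ is idempotent complete, so is $D^b(\cB)$ (\cite{bs}).
\end{enumerate}

Applying $\tau_{\le0}$ to all complexes of morphisms of $\cC$ gives a DG category $\tau_{\le0}\cC$. This operation respects DG functors and quasi-equivalences. One calls $\cC$ {\it negative} if $\tau_{\le0}\cC\to\cC$ is a quasi-equivalence. The objectwise truncation $\tau_{\le0}L$ of a DG module $L$ over $\tau_{\le0}\cC$ is a DG submodule. Thus modules over a negative category can be truncated functorially.

\subsection{Universal morphisms.}\label{s.univ}
Let $\cB$ be an idempotent complete exact category and $\iota:D^b(\cB)\to\cC$ a functor to a pretriangulated category. We call $\eta:V\to\iota N$ {\it universal} if it induces a quasi-isomorphism $\RHom(N,M)\to\RHom(V,\iota M)$ for all $M\in D^b(\cB)$. It is enough to test this on $M\in\cB$. Representable modules over $D^b(\cB)$ are closed under shifts, cones and direct summands. Hence the objects $V$ which admit a universal morphism form a thick subcategory of $\cC$, and by (i) the left adjoint of $\iota$ is defined on it.

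A functor $F$ from $\cB$ to $A$-modules is {\it effaceable} if each element of each $F(M)$ is killed by some admissible monomorphism $M\to M'$. For $n>0$ the group $\Ext^n(N,M)=\Hom_{D^b(\cB)}(N,M[n])$ consists of Yoneda extensions (\cite{p}, \S A.7), so $\Ext^n(N,-)$ is effaceable.

\begin{lm}\label{eff}
Let $N\in\cB$, let $\eta:V\to\iota N$, and put $F^n(M)=\Hom(V,\iota M[n])$ for $M\in\cB$. Then $\eta$ is universal if and only if $F^n=0$ for $n<0$, the map $\Hom(N,-)\to F^0$ is bijective, and $F^n$ is effaceable for $n>0$.
\end{lm}
\begin{proof}
The conditions are clearly necessary. Assume them, let $n>0$, and suppose that $\phi:\Ext^\bullet(N,-)\to F^\bullet$ is bijective in degree $n-1$. An element of $F^n(M)$ is the coboundary of an element of $F^{n-1}(M'')$ for some exact sequence $M\to M'\to M''$, so it lies in the image of $\phi$. Likewise, write $a\in\Ext^n(N,M)$ as a coboundary $\delta b$. If $\phi(a)=0$, then $\phi(b)$ comes from $F^{n-1}(M')$. Hence $b$ comes from $\Ext^{n-1}(N,M')$, and $a=0$.
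\end{proof}

\section{Enriched Hodge structures.}\label{s.hodge}

\subsection{Extensions.}
Recall that $\Ext^n_{MHS}=0$ for $n\ge2$ (\cite{bei}, \S\S 1--2). An object of $\cE$ is {\it pure of weight $w$} if its only nonzero graded piece is $\Gr^W_w$. The next lemma is the part we need of a result of Positselski (\cite{p}, \S 8; see \cite{v}, \S 2.5).

\begin{lm}\label{ext}
Let $H,N\in\cE$, with $H$ pure of weight $w$.
\begin{enumerate}[(a)]
\item We have $\Ext^1_{\cE}(H,W_{w-1}N)=\Ext^1_{MHS}(H,W_{w-1}N)$, and this group maps onto $\Ext^1_{\cE}(H,N)$.
\item The groups $\Ext^n_{\cE}$ vanish on all pairs of objects for $n\ge2$.
\end{enumerate}
\end{lm}
\begin{proof}
(a) An extension of $H$ by $W_{w-1}N$ in $MHS$ has exactly one filtration making it an extension in $\cE$. This gives the equality. Given an extension $N\to E\to H$ in $\cE$, choose a section $s:H\to\Gr^W_wE$. The preimage of $s(H)$ in $W_wE$ is an extension of $H$ by $W_{w-1}E=W_{w-1}N$, and $E$ is its push-out.

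(b) An admissible epimorphism is surjective on $W_{w-1}$. By (a) and the vanishing of $\Ext^2_{MHS}$, it induces a surjection on $\Ext^1_{\cE}(H,-)$. Thus all coboundary maps into $\Ext^2_{\cE}(H,-)$ are zero. Every class of positive degree is a coboundary, so $\Ext^n_{\cE}(H,-)=0$ for $n\ge2$. Finally, any object is an iterated extension of pure ones.
\end{proof}

Let $\Phi:D^b(\cE)\to D^b(MHS)$ be the forgetful functor. Let $\cK\subset D^b(\cE)$ be the full subcategory of objects isomorphic to finite sums $\bigoplus H_i[i]$ with $H_i$ pure of weight $-i$. Then $\cK$ is negative, and $\Phi$ induces
\begin{equation}\label{trunc}
\RHom(K,K')\simeq\tau_{\le0}\RHom(\Phi K,\Phi K'),\qquad K,K'\in\cK .
\end{equation}
Indeed, let $H,H'$ be pure of weights $w,w'$. The assertion is that $\Ext^n_{\cE}(H,H')$ equals $\Ext^n_{MHS}(H,H')$ for $n\le w-w'$ and is zero otherwise. For $n=0$ this is the definition of a filtered morphism, and for $n>0$ it is Lemma \ref{ext}.

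\subsection{Lifting the realization.}\label{s.real}
Let $\Mo(X)$ denote the motive of a smooth variety $X$. For a finite reduced subscheme $S\subset X$, let $\Mo(X,S)$ be the cone of $\Mo(S)\to\Mo(X)$. The functor $R$ is constructed in (\cite{vol}, \S 2) by extending the usual mixed Hodge complexes of smooth varieties to motives. We use only the following features of this definition: the complex of $A$-modules underlying $R\Mo(X)$ is, functorially in $X$, the singular chain complex, and the resulting Hodge structure on $H^{-n}R\Mo(X,S)=H_n(X,S)$ is Deligne's. Here $S$ may be empty, and homology has coefficients in $A$.

Let $\cP\subset DM^{\eff}_{\gm}(\bC)$ be the full subcategory of motives of smooth projective varieties. It is negative and generates $DM^{\eff}_{\gm}(\bC)$ as a thick subcategory (\cite{voe}, Cor.~3.5.5 and 4.2.6).

\begin{pr}\label{lift}
Up to isomorphism there is a unique functor $\hat R:DM^{\eff}_{\gm}(\bC)\to D^b(\cE)$ such that $\Phi\hat R\simeq R$ and $\hat R(\cP)\subset\cK$.
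\end{pr}
\begin{proof}
Let $\cK'\subset D^b(MHS)$ be the full subcategory of objects isomorphic to some $\Phi K$ with $K\in\cK$. By (\ref{trunc}), $\tau_{\le0}\cK\to\tau_{\le0}\cK'$ is a quasi-equivalence. Since $\Ext^2_{MHS}=0$, we have $R\Mo(X)\simeq\bigoplus H_i(X)[i]$, so $R(\cP)\subset\cK'$. The composition
$$\cP\xleftarrow{\sim}\tau_{\le0}\cP\xrightarrow{R}\tau_{\le0}\cK'\xleftarrow{\sim}\tau_{\le0}\cK\to\cK$$
is a lift of $R|_{\cP}$. Applying $\tau_{\le0}$ to any other lift $\cP\to\cK$ shows that it is isomorphic to this one. Now use \S\ref{s.dg}(ii).
\end{proof}

The functor defined in (\cite{v}, \S 3.2) has both properties by construction, so it is our $\hat R$.

\subsection{The Hodge Albanese functor.}

\begin{pr}\label{halb}
The functor $D^b(MHS_1)\to D^b(\cE)$ is fully faithful and has a left adjoint $\overline{\LAlb}$.
\end{pr}
\begin{proof}
For $m\ge1$ let $E_m$ be the Hodge structure $A(1)$ with the filtration $W_{-3}=0$, $W_{-2}=mA(1)$, $W_{-1}=A(1)$. There is an exact sequence
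\begin{equation}\label{Em}
A(1)\xrightarrow{m}E_m\to A/m
\end{equation}
with $A/m$ pure of weight $-1$. A pure object of weight $0$ lies in $MHS_1$, and a pure object of weight $-1$ is a sum of an object of $MHS_1$ and of objects $A/m$. Hence $D^b(\cE)$ is generated by $MHS_1$, the pure objects of weight $\le-2$, and the $E_m$.

Let $H$ be one of these generators, and let $H'$ be the largest quotient of $\Phi H$ lying in $MHS_1$. Both assertions follow if $H\to H'$ is universal. Let $N\in MHS_1$. Every morphism of Hodge structures $H\to N$ is filtered, so $\Hom(H',N)=\Hom_{\cE}(H,N)$. By Lemmas \ref{eff} and \ref{ext}(b) it remains to efface $\Ext^1_{\cE}(H,N)$ inside $MHS_1$.

If $H\in MHS_1$, an extension $N\to E\to H$ lies in $MHS_1$ and is killed by $N\to E$. If $H$ is pure of weight $\le-2$, the group is zero by Lemma \ref{ext}(a). It is zero for $H=E_m$ as well. Indeed, $W_{-2}N\simeq A(1)^r$ and $\Ext^1_{MHS}(A(1),A(1))=0$, so the coboundary map $\Hom(A(1),W_{-2}N)\to\Ext^1_{MHS}(A/m,W_{-2}N)$ of (\ref{Em}) is onto. By Lemma \ref{ext}(a), so is $\Hom(A(1),N)\to\Ext^1_{\cE}(A/m,N)$. Therefore $\Ext^1_{\cE}(E_m,N)$ injects into $\Ext^1_{\cE}(A(1),N)=0$.
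\end{proof}

\section{The motivic Albanese functor.}

\subsection{1-motives as complexes of sheaves.}\label{s.sheaves}
Let $k$ be a perfect field; a bar denotes base change to $\ok$. We regard $DM^{\eff}(k)$ as the category of complexes of Nisnevich sheaves with transfers whose cohomology sheaves are homotopy invariant. The groups $\Hom(\Mo(X),K[n])$ are the hypercohomology groups $H^n(X,K)$, in either the Nisnevich or the Zariski topology (\cite{voe}, \S 3; \cite{bv}). Base change to $\ok$ commutes with truncations, and for geometric $V$ one has
\begin{equation}\label{cont}
\Hom(\bar V,\bar K)=\varinjlim_{k'/k\ \mathrm{finite}}\Hom(V_{k'},K_{k'}).
\end{equation}

If $G$ is an extension of a lattice by a semi-abelian variety, then $\underline G(X)=G(X)\otimes A$ is a homotopy invariant sheaf with transfers, functorial in $G$ and compatible with base change (\cite{bk}, \S 1; \cite{vol}, \S 2.3). For a 1-motive $M=[\Lambda\xrightarrow{u}G]$ one sets
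$$\iota M=[\underline\Lambda\to\underline G],\quad\text{in degrees $0$ and $1$.}$$
Let $0\to\Theta\to G\to Y\to0$ be the decomposition of $G$ into a torus and an abelian variety. Over $\ok$ it gives an exact sequence of Zariski sheaves, by Hilbert's Theorem 90. So $\iota\bar M$ is filtered with graded pieces $\iota\Gr^W_i\bar M$. Consequently $\iota$ takes exact sequences to complexes which are acyclic over $\ok$, and it defines the functor of \S\ref{i.alb}.

The category $\cM_1(k)$ is idempotent complete. Indeed, an idempotent has the form $f/m$, where $f$ is an actual endomorphism, $m$ is an integer invertible in $A$, and $f^2=mf$; it is split by the image of $f$. Thus \S\ref{s.univ} applies to $\iota$.

\subsection{Galois descent.}
For a finite extension $k'/k$, the base change $p^*$ of motives has a right adjoint $p_*$, given by $p_*K(X)=K(X_{k'})$. Over $\ok$ the motive $p_*K$ is the sum of the conjugates of $\bar K$. Hence the adjunction passes to Galois motives. On 1-motives the right adjoint $p_*$ is the Weil restriction, which is exact and commutes with $\iota$. The unit $M\to p_*p^*M$ is an admissible monomorphism, as it is obtained by tensoring $M$ with the diagonal embedding of lattices $\bZ\to p_*\bZ$.

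\begin{lm}\label{descent}
Let $V\in DM^{\eff}_{\gm}(k)$ and $N\in\cM_1(k)$, and let $\eta:V\to\iota N$ be a morphism of Galois motives. If $\bar\eta$ is universal, then so is $\eta$.
\end{lm}
\begin{proof}
We check the conditions of Lemma \ref{eff} for $F^n(M)=\Hom_{\gal}(V,\iota M[n])$. They follow from one observation.

\smallskip
$(*)$ {\it If $c\in F^n(M)$ and $\bar c$ is killed by an admissible monomorphism over $\ok$, then $c$ is killed by an admissible monomorphism over $k$.}
\smallskip

Indeed, the given monomorphism descends to an admissible monomorphism $j:M_{k'}\to M'$ over a finite extension $k'$. Write $j_*c_{k'}$ as a fraction $V_{k'}\to K\leftarrow\iota M'[n]$ whose second arrow is invertible over $\ok$. The first arrow vanishes over $\ok$, so by (\ref{cont}) it vanishes after we enlarge $k'$. By adjunction, $c$ is then killed by $M\to p_*p^*M\to p_*M'$.

Since $\bar\eta$ is universal, $(*)$ shows that $F^n$ is effaceable for $n>0$. Applied to the identity of $\bar M$, it shows that a class $c$ with $\bar c=0$ is a coboundary. Hence the map
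\begin{equation}\label{inj}
F^n(M)\to\Hom(\bar V,\iota\bar M[n])=\Ext^n(\bar N,\bar M)
\end{equation}
is injective whenever the functor $F^{n-1}$ is zero.

Now $F^n=0$ for $n\ll0$. To see this, represent a class by a fraction $V\to K\leftarrow\iota M[n]$. The map $K\to\tau_{\ge-n}K$ is invertible over $\ok$, and $\Hom(V,\tau_{\ge-n}K)=0$ once $-n$ exceeds a bound depending only on the geometric motive $V$. By (\ref{inj}) and induction, $F^n=0$ for all $n<0$. So the second arrow in
$$\Hom(N,M)\to F^0(M)\to\Hom(\bar N,\bar M)^{\Gal(\ok/k)}$$
is injective. The composition is bijective, and therefore so is the first arrow.
\end{proof}

\subsection{Existence of the adjoint.}
We need two facts about a smooth variety $X$ over $k$.

First, there is an {\it Albanese scheme} $X\to\cA_X$, which is functorial in $X$ and commutes with disjoint unions and with extensions of perfect fields (\cite{r1}, \S 1). It is an extension of the lattice $\bZ[\pi_0(\bar X)]$ by Serre's semi-abelian variety $\Alb X$. If $k=\ok$ and $X$ is connected and pointed, then the translated map $X\to\Alb X$ is initial among pointed maps to semi-abelian varieties.

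Second, the group $\NS(\bar X)$ of line bundles modulo algebraic equivalence is finitely generated. In characteristic zero this is the N\'eron--Severi theorem for a smooth compactification; for the general case see \cite{ka}.

As in \cite{ab1}, we call $X$ {\it NS-local} if $\NS(\bar X)=0$. This property passes to open subsets, because line bundles extend. It is also preserved by extensions of the field. Indeed, a line bundle over a larger algebraically closed field spreads out to a family over a connected $\ok$-variety, and so it is algebraically equivalent to one defined over $\ok$.

\begin{Th}\label{exist}
Let $k$ be a perfect field. The functor $\iota$ has a left adjoint $\LAlb$ on the thick subcategory of $DM^{\eff}_{\gal}(k)$ generated by the geometric motives. This adjoint commutes with extensions of perfect fields.
\end{Th}
\begin{proof}
{\it Step 1: generators.} Let $X$ be smooth and $x\in X$. Choose finitely many line bundles which generate $\NS(\bar X)$; they are defined over a finite extension $k'$. They are trivial on the spectrum of the semi-local ring $\cO_{X,x}\otimes_kk'$, hence on $U_{k'}$ for some neighbourhood $U$ of $x$. This $U$ is NS-local. By Mayer--Vietoris, motives of NS-local varieties therefore generate $DM^{\eff}_{\gm}(k)$. So it suffices to find universal morphisms for $\Mo(S)$, where $S$ is finite \'etale, and for $\Mo(U,S)[-1]$, where $U$ is NS-local and $S\subset U$ is a finite reduced subscheme meeting every component.

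\smallskip
{\it Step 2: a point, for $k=\ok$.} We claim that the identity $A\to\iota[\bZ\to0]$ is universal. For $M=[\Lambda\xrightarrow{u}G]$ the groups $F^n(M)$ of Lemma \ref{eff} are the cohomology of $[\Lambda\to G(k)]\otimes A$. Thus $F^0(M)=\Hom([\bZ\to0],M)$, and the class of $g\in G(k)$ in $F^1(M)$ is killed by the inclusion of $M$ into $[\Lambda\oplus\bZ\xrightarrow{(u,g)}G]$.

\smallskip
{\it Step 3: a pointed variety, for $k=\ok$.} Let $U$ be connected and NS-local, and let $x\in U(k)$. We claim that the Albanese map
$$\Mo(U,x)[-1]\to\iota[0\to\Alb U]$$
is universal. Let $M=[\Lambda\to G]$, with $\Theta$ and $Y$ as in \S\ref{s.sheaves}. The constant sheaf $\underline\Lambda$ has no reduced Zariski cohomology on $U$, so
$$F^n(M)=H^n(U,x;\underline G).$$
This is zero for $n<0$. For $n=0$ it is $\Hom(\Alb U,G)\otimes A$, as required. The sheaf $\underline Y$ is flasque on $U$, since rational maps from $U$ to an abelian variety are regular. Also $H^n(U,\underline\Theta)=0$ for $n\ge2$, by the resolution of $\cO^*$ by rational functions and divisors. Hence $F^n=0$ for $n\ge2$, and $F^1(M)$ is spanned by the images of $\Theta$-torsors on $U$.

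Every line bundle on $U$ is the pull-back of an algebraically trivial bundle on an abelian variety. Indeed, $\Pic U$ is generated by the bundles $\cL_c\otimes\cL_{c'}^{-1}$, where $\cL$ is a line bundle on $U\times C$ and $c,c'$ are points of a smooth connected projective curve $C$. We may twist $\cL$ to have degree zero along $C$, and then the classifying map $U\to\Pic^0(C)$ has the required property.

By the Barsotti--Weil formula, a given $\Theta$-torsor on $U$ is therefore the pull-back of an extension $0\to\Theta\to E\to Y'\to0$ along a map from $U$ to an abelian variety $Y'$. In other words its class is a coboundary, and it dies in $H^1(U,\underline E)$. Let $G'$ be the push-out of $G\leftarrow\Theta\to E$. Then $M\to[\Lambda\to G']$ kills the image of the torsor in $F^1(M)$. This morphism is an admissible monomorphism: it is the identity in weights $0$ and $-2$, and it is the inclusion $Y\to Y\times Y'$ in weight $-1$. Lemma \ref{eff} gives the claim.

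\smallskip
{\it Step 4: arbitrary $k$.} The identification $\Mo(S)=\iota[\cA_S\to0]$ is universal by Step 2 and Lemma \ref{descent}. For $(U,S)$ as in Step 1, let $\Lambda$ be the kernel of the surjection $\cA_S\to\bZ[\pi_0(\bar U)]$, and put $N=[\Lambda\to\Alb U]$. Consider the maps of complexes in degrees $0$ and $1$
$$[A_{\tr}(S)\to A_{\tr}(U)]\longrightarrow[\underline{\cA}_S\to\underline{\cA}_U]\longleftarrow\iota N,$$
where $A_{\tr}$ denotes the representable sheaf with transfers. The second map is a quasi-isomorphism over $\ok$, so we get a morphism of Galois motives $\eta:\Mo(U,S)[-1]\to\iota N$.

Choose $S_0\subset\bar S$ with one point in each component of $\bar U$, and divide the first two complexes over $\ok$ by the acyclic subcomplex $[A_{\tr}(S_0)\to A_{\tr}(S_0)]$. The middle one becomes $\iota\bar N$, and $\bar\eta$ becomes a map of two-term complexes. In degree $0$ it is an isomorphism onto $\underline\Lambda$. In degree $1$ it is the sum of the pointed Albanese maps of the components of $\bar U$. By Steps 2 and 3 and the five lemma, $\bar\eta$ is universal. By Lemma \ref{descent}, so is $\eta$.

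Finally, for an extension $k'/k$ of perfect fields, adjunction gives a morphism of functors $\LAlb(V_{k'})\to\LAlb(V)_{k'}$. It is an isomorphism on our generators, because the base change of $\eta$ is the corresponding morphism for $(U_{k'},S_{k'})$, and likewise for $\Mo(S)$.
\end{proof}

\subsection{The regulator.}\label{s.reg}
In this subsection $k=\bC$, so Galois motives are ordinary motives. We write $\T\Lambda$ and $\T G$ for the realizations of $[\Lambda\to0]$ and $[0\to G]$. Recall that
$$\T[\Lambda\xrightarrow{u}G]=\{(\lambda,v)\in\Lambda\times\Lie G:\ u(\lambda)=\exp v\}\otimes A,$$
with $F^0$ the kernel of the map from the complexification to $\Lie G$. There are identifications of mixed Hodge structures (\cite{d}, \S 10.1.3; \cite{r1}, \S 2.2)
\begin{equation}\label{H1}
H_1(G)=\T G,\qquad H_1(X)/\tors=\T(\Alb X)\quad\text{for smooth $X$.}
\end{equation}
Deligne's equivalence identifies $\Ext^1_{MHS}(A,\T G)$ with $G(\bC)\otimes A$, a point $g$ corresponding to the extension $\T[\bZ\xrightarrow{g}G]$.

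The category $DM^{\eff}(\bC)$ is compactly generated by the geometric motives, so it is the category of right DG modules over $DM^{\eff}_{\gm}(\bC)$. Hence there is a functor $R_*:D^b(MHS)\to DM^{\eff}(\bC)$ with
$$\RHom(V,R_*H)=\RHom(RV,H),\qquad V\in DM^{\eff}_{\gm}(\bC).$$
Concretely, $R_*H$ is given by the complex of presheaves with transfers $X\mapsto\RHom(R\Mo(X),H)$. Its cohomology is the absolute Hodge cohomology $H^n_{\cH}(X,H)$. For $H\in MHS$ the vanishing of $\Ext^2_{MHS}$ gives exact sequences
\begin{equation}\label{uct}
0\to\Ext^1_{MHS}(H_{n-1}(X),H)\to H^n_{\cH}(X,H)\to\Hom_{MHS}(H_n(X),H)\to0 .
\end{equation}
In particular $H^n_{\cH}(X,\T\Lambda)=0$ for $n<0$, and $H^n_{\cH}(X,\T G)=0$ for $n<1$.

\begin{lm}\label{lowest}
There are isomorphisms of presheaves with transfers
$$\underline\Lambda\simeq H^0_{\cH}(-,\T\Lambda),\qquad\underline G\simeq H^1_{\cH}(-,\T G),$$
functorial in the lattice $\Lambda$ and the semi-abelian variety $G$. For $M=[\Lambda\xrightarrow{u}G]$ they identify $u$ with the coboundary map of $0\to\T G\to\T M\to\T\Lambda\to0$.
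\end{lm}
\begin{proof}
For any presheaf with transfers $F$, evaluation on zero-cycles
$$F(X)\to\Hom\bigl(\bZ[X(\bC)],F(\mathrm{pt})\bigr)$$
is a morphism of presheaves with transfers, functorial in $F$. The two presheaves in each pair have the same value at the point. We show that evaluation is injective on both and that the two images coincide. This gives functorial isomorphisms. It also reduces the last assertion to the case of a point, where it is the definition of the identification $\Ext^1_{MHS}(A,\T G)=G(\bC)\otimes A$. For $\Lambda$ both presheaves consist of the locally constant functions, so we turn to $G$.

Let $c\in H^1_{\cH}(G,\T G)$ be the class of $R\Mo(G)\to R\Mo(G,0)\to H_1(G)[1]$, the second arrow being the truncation. Then $c(0)=0$. For $g\ne0$ the value $c(g)$ is, up to a universal sign, the class of
$$0\to H_1(G)\to H_1(G,\{0,g\})\to A\to0 .$$
This extension is $\T[\bZ\xrightarrow{g}G]$. Indeed, let $\omega$ be the $\Lie G$-valued invariant form on $G$, and send a chain $\gamma$ with boundary $n([g]-[0])$ to $(n,\int_\gamma\omega)$. This is an isomorphism of the underlying extensions of modules, so it respects $W$. Invariant forms have logarithmic poles at infinity, so their classes lie in $F^1H^1(G,\{0,g\})$ and annihilate $F^0H_1(G,\{0,g\})$. Thus the map respects $F$ too, and it is an isomorphism of Hodge structures. Changing the sign of $c$ if necessary, we get $c(g)=g$ for all $g$. Hence any $f:X\to G$ has the same evaluation as $f^*c$.

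Conversely, let $X$ be connected with a base point $x$, and let $\xi\in H^1_{\cH}(X,\T G)$. By (\ref{uct}), $\xi$ is determined by $\xi(x)\in G(\bC)\otimes A$ and by the induced map $H_1(X)\to\T G$. By (\ref{H1}) and Deligne's equivalence, the latter is an element of $\Hom(\Alb X,G)\otimes A$. Therefore $m\xi=f^*c$ for some $f:X\to G$ and some integer $m$ invertible in $A$. So the two images coincide.

If the evaluation of $f$ is zero, then all values of $f$ are torsion points. Its image is countable, constructible and connected, so $f$ is constant. Then $f\in\underline G(X)$ and $f^*c$ are pulled back from the point, where they vanish. This proves both injectivity statements.
\end{proof}

\begin{pr}\label{reg}
There is a morphism $\rho:\iota\to R_*\T$ of functors from $D^b(\cM_1(\bC))$ to $DM^{\eff}(\bC)$ with the following property. If $X$ is smooth and projective and $M$ is a pure 1-motive of weight $-i$, then
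$$\rho:H^n(X,\iota M)\to H^n_{\cH}(X,\T M)$$
is bijective for $n\le i$, and its source is zero for $n>i$.
\end{pr}
\begin{proof}
The modules of morphisms in $\cM_1(\bC)$ are flat. So quasi-functors from $\cM_1(\bC)$ to complexes of presheaves with transfers form the derived category of an abelian category, namely that of $A$-linear functors from $\cM_1(\bC)$ to presheaves with transfers. In this derived category, with $M=[\Lambda\to G]$ as the variable, consider the two exact triangles
$$\xymatrix{
\iota M\ar[r]\ar@{-->}[d]_{\rho} & \underline\Lambda\ar[r]^-{u}\ar[d] & \underline G\ar[d]\\
R_*\T M\ar[r] & R_*\T\Lambda\ar[r]^-{\partial} & R_*\T G[1].
}$$
Lemma \ref{lowest} says that $u=\tau_{\le0}\partial$. This gives the commutative square on the right, which we complete to a morphism of triangles. After sheafification, $\rho$ extends to $D^b(\cM_1(\bC))$ by \S\ref{s.dg}(iii).

The vanishing for $n>i$ follows from the flasque resolutions used in Step 3 above. By construction, $\rho$ is the map $\tau_{\le0}R_*\T M\to R_*\T M$ when $M$ is a lattice, and it is $\tau_{\le1}R_*\T M\to R_*\T M$ when $M$ is semi-abelian. This settles all cases but that of a torus and $n=2$. There we may take $M=[0\to\bG_m]$, and the truncation triangle gives an exact sequence
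$$0\to H^2(X,\iota M)\to H^2_{\cH}(X,A(1))\to H^0(X,\cH^2),$$
where $\cH^2$ is the sheaf associated with $H^2_{\cH}(-,A(1))$. So it remains to show that every $\xi\in H^2_{\cH}(X,A(1))$ vanishes near any given point of $X$.

The Betti class of $\xi$ is a Hodge class. After multiplying $\xi$ by a unit of $A$, it is the Chern class of a line bundle, by the integral Lefschetz $(1,1)$ Theorem. It therefore vanishes on a connected Zariski neighbourhood $U$ of the point. Compare (\ref{uct}) with the universal coefficient sequence of $U$. We find that $\xi|_U$ is the class of an extension $E$ of $H_1(U)$ by $A(1)$ which splits as an extension of $A$-modules. Hence $E$ is the pull-back of the extension $E/\tors$ of $\T(\Alb U)$ by $A(1)$. By Deligne's equivalence, the latter is the realization of an extension
$$0\to\bG_m\to G'\to\Alb U\to0 .$$
As $\bG_m$-torsors are Zariski locally trivial, the Albanese map lifts to $G'$ on a smaller neighbourhood $U'$. The induced morphism $H_1(U')\to\T G'$ splits the pull-back of $E$ to $H_1(U')$. Thus $\xi|_{U'}=0$.
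\end{proof}

\subsection{The comparison theorem.}\label{s.main}

\begin{Th}[\cite{v}, Th.~2]\label{main}
For every subfield $k\subset\bC$ and every subring $A\subset\bQ$, there is an isomorphism of DG quasi-functors
$$\T\circ\LAlb\simeq\overline{\LAlb}\circ\hat R:\ DM^{\eff}_{\gm}(k)\to D^b(MHS_1).$$
\end{Th}
\begin{proof}
By Theorem \ref{exist} we may assume that $k=\bC$. For $V\in DM^{\eff}_{\gm}(\bC)$ and $M\in D^b(\cM_1(\bC))$, the regulator $\rho$ and the forgetful functor $\Phi$ give morphisms of DG bimodules
\begin{equation}\label{zigzag}
\RHom(V,\iota M)\xrightarrow{\ \rho\ }\RHom_{MHS}(RV,\T M)\xleftarrow{\ \Phi\ }\RHom_{\cE}(\hat RV,\T M).
\end{equation}
Since $\T$ is an equivalence onto $D^b(MHS_1)$, the outer bimodules are represented by $\T\circ\LAlb$ and by $\overline{\LAlb}\circ\hat R$. By \S\ref{s.dg}(i), we have to show that they are isomorphic.

Let $\cQ\subset D^b(\cM_1(\bC))$ be the full subcategory of objects $M[i]$ with $M$ pure of weight $-i$. It generates $D^b(\cM_1(\bC))$. By Proposition \ref{halb} the functor $\T$ embeds it fully into $\cK$, so it is negative. By \S\ref{s.dg}(ii) we may restrict (\ref{zigzag}) to the negative category $\cP^{op}\otimes^L\cQ$, over which modules can be truncated. There, each outer term is acyclic in positive degrees and maps isomorphically onto the cohomology of the middle term in degrees $\le0$. For the left term this is Proposition \ref{reg}, and for the right term it is (\ref{trunc}). So both are isomorphic to the truncation $\tau_{\le0}$ of the middle term.
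\end{proof}

\end{document}
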